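\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rN}{\mathsf{N}}
\newcommand{\rW}{\mathsf{W}}
\newcommand{\rE}{\mathsf{E}}

\begin{document}

\title{The Optimal Scale Factor for Shape Construction\\ in Passive Self-Assembly with Negative Glues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a shape must be enlarged before it can self-assemble from a number of tile types that matches its Kolmogorov complexity. The setting is the two-handed tile assembly model with attractive and repulsive glues, constant temperature, and constant-size garbage. Soloveichik and Winfree showed that $O(K/\log K)$ tile types build any shape of complexity $K$ at some unbounded scale. Luchsinger, Schweller and Wylie used repulsive glues to reach scale $24$. We show that the smallest possible scale factor is exactly $2$. For the upper bound, we build every shape whose adjacency graph has no bridge, with any coloring, at scale $1$ from $O(K/\log K)$ tile types. Every shape at scale $2$ is of this kind. For the lower bound, we give shapes whose tile complexity at scale $1$ is not bounded by any computable function of $K$, at any temperature.
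\end{abstract}

\section{Introduction}

In tile self-assembly, square particles with glues on their sides drift in solution and stick together when their glues attract strongly enough. The basic design problem is to make a given shape from few types of tile. A set of $t$ tile types with bounded glue strengths has a description of $O(t\log t)$ bits. The natural target for a shape of Kolmogorov complexity $K$ is therefore $O(K/\log K)$ types.

All known general constructions that meet this target replace each point of the shape by a larger square. The side of that square, the \emph{scale factor}, measures the resolution that is lost. A sequence of papers has lowered it from unbounded, to logarithmic, to constant. For passive tiles in a single mixture at a fixed temperature the best known value is $24$, obtained with negative glues~\cite{LSW}. It has remained open how small the constant can be, and whether scaling is needed at all.

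In this paper we answer both questions. Scale $2$ suffices for every shape (Corollary~\ref{cor:two}), and scale $1$ does not (Theorem~\ref{thm:lower}). Only shapes with a bridge in their adjacency graph can require scaling (Theorem~\ref{thm:main}).

Our main tool is the idea behind the fuel efficient Turing machines of Schweller and Sherman~\cite{SS}. A small gadget binds to a large assembly and makes one local change. A negative glue then pries the gadget off as inert waste of constant size. They used this to rewrite a tape. We use it to put up and take down a scaffold, which prints the shape one tile at a time. The tiles of the shape bind to each other at only half the temperature, so they cannot aggregate in solution. Thin rods hanging from the scaffold stand in for the bonds that the unfinished shape still lacks. At the end the scaffold dismantles itself and lets the shape go.

The construction starts from single tiles and runs at temperature $20$, where~\cite{LSW} uses $10$. Its hidden constants are large. We optimize only the scale factor.

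\subsection{Related Work}

Soloveichik and Winfree~\cite{SW} obtained $O(K/\log K)$ tile types in the abstract tile assembly model, at a scale that grows with the running time of a program for the shape. Demaine et al.~\cite{DPSS} reached logarithmic scale with stages and an enzyme that destroys tiles. Schiefer and Winfree~\cite{SchW} reached constant scale when a chemical reaction network controls the tiles. The closest work is that of Luchsinger, Schweller and Wylie~\cite{LSW}, whose model and problem we adopt. They run the machine of~\cite{SS} and send instructions along a path that grows inside the scaled shape. The scaling makes room for their gadgets. Our gadgets work away from the shape and reach it only through rods of width one.

Doty, Kari and Masson~\cite{DKM} studied irreversible assembly with negative glues, and observed that such glues can cut a thin rectangle out of a thick one. Chalk et al.~\cite{Rep} used removable molds to replicate hole-free shapes of feature size at least $9$. Fewer than $K/\log K$ tile types can suffice if the information is placed in a sequence of temperatures~\cite{Sum} or in very large glue strengths~\cite{High,Hot}. Here the temperature and all strengths are absolute constants.

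Our lower bound starts from the familiar exchange of subassemblies with equal boundaries, used for trees in~\cite{Adl} and more generally in~\cite{Meu}. Negative glues add a difficulty, since another assembly might recognize a wrong product and repair it. We prevent this by making the exchange inside a sealed chamber. The upper bound also borrows Chaitin's encoding of a string in the states of a Turing machine~\cite{Cha}, river routing from circuit layout, and the folklore device of placing a gadget's binding glues at the two ends of a path.

\paragraph{Paper layout.} Section~\ref{sec:def} gives the model. Section~\ref{sec:print} shows how to print a shape with idealized rods. Section~\ref{sec:walk} implements, with negative glues, an automaton that adds and removes rods and scaffolding. Section~\ref{sec:main} combines the two into the upper bound, and Section~\ref{sec:lower} proves the lower bound.

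\section{Definitions and Model}\label{sec:def}

We use the two-handed model with negative glues of~\cite{SS}, in the formulation of~\cite{LSW}.

\subsection{Tile Self-Assembly Model}

\paragraph{Tiles and Assemblies.} A tile is a unit square with at most one glue on each side. Each glue has an integer strength, possibly negative. An assembly is a finite set of tiles at distinct points of $\mathbb Z^2$, taken up to translation. Two abutting sides with the same glue form a \emph{bond} of that strength. Different glues do not interact. The weight of a cut is the total strength of the bonds that cross it. At temperature $\tau\ge1$, a cut is \emph{weak} if its weight is less than $\tau$. An assembly is \emph{stable} if it has no weak cut.

\paragraph{Breaking and Combining.} An assembly may \emph{break} along any weak cut whose two sides are each connected by positive bonds. Two assemblies may \emph{combine} if they can be placed without overlap so that the cut between them has weight at least $\tau$. The result need not be stable. As in~\cite{SS,LSW}, no collision-free motion in the plane is required.

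\paragraph{Producible Assemblies.} The \emph{producible} assemblies of a tile set are those obtained from its single tiles by combinations and breaks. They are all connected. A producible assembly is \emph{terminal} if it is stable and combines with no producible assembly.

\subsection{Additional Definitions}

\paragraph{Shapes.} A \emph{shape} is a finite subset of $\mathbb Z^2$ whose adjacency graph is connected. It is \emph{bridgeless} if it has more than one point and every cut of this graph has at least two edges. The shape \emph{at scale $m$} is obtained by replacing each point by an $m\times m$ square. Points and tiles may carry colors from a fixed finite palette, in which case an assembly of the shape must have the right colors. The complexity $K(S)$ is the length of a shortest program, for a fixed universal machine, that lists the points and colors of a translate of $S$. We assume $K(S)\ge2$.

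\paragraph{Unique Assembly.} A tile set \emph{uniquely assembles $S$ with garbage bound $c$} if two conditions hold. Some terminal assembly has shape $S$. Every producible assembly with at least $c$ tiles can be turned, by combinations and breaks, into a terminal assembly of shape $S$.

\section{Printing with Rods}\label{sec:print}

Fix a bridgeless shape $S$ with rows $1,\dots,h$, and let $\tau=20$. The tiles that make up $S$ are called \emph{pixels}. All their glues have strength $10$, so a pixel attaches at an empty point when two of its glues are matched. That point is then \emph{printed}.

For $u\in S$, the \emph{rods} $\rN(u)$, $\rW(u)$ and $\rE(u)$ \emph{on} $u$ are vertical half-lines rising from the north, west and east neighbor of $u$. The lowest point of a rod is its \emph{tip}. It carries a copy of the facing glue of the pixel for $u$. In this section all rods belong to one rigid machine $M$. They form two stacks, $L$ and $R$. Their columns must increase strictly as we read $L$ from bottom to top and then $R$ from top to bottom. A rod on $u$ is pushed either as a \emph{guide}, before $u$ is printed, or as a \emph{probe}. The push of a probe waits until $u$ is printed.

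The \emph{holding graph} has the printed points and $M$ as vertices. It has one edge for each bond between two pixels or between a pixel and a rod.

\begin{theorem}\label{thm:plan}
From $S$ one can compute a sequence of pushes and pops that prints $S$ row by row and ends with only two probes in place. The pixels come from a fixed finite tile set. The following hold for every timing of the pixel attachments.
\begin{enumerate}
\item[(P1)] Pixels attach only at points of $S$, and always with the intended type. No rod meets a pixel, and no probe is left waiting for a pixel that cannot arrive.
\item[(P2)] Every cut of the holding graph has at least two edges.
\item[(P3)] Guides are pushed on an unprinted point $u$ of the current row, either singly or as a pair $\rE(u),\rW(u)$. A pair is used only if the pixel for $u$ has no south glue. No pixel can attach until the tips of these guides are in place, and the next operation pushes a probe on $u$.
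\item[(P4)] Neither stack ever has rods in six consecutive columns.
\end{enumerate}
\end{theorem}

We call this sequence the \emph{plan}. We first describe the pixels and the plan, and then verify the four properties.

\subsection{Pixel Tiles and the Plan}

\paragraph{Bonds.} Let $H$ be the following spanning subgraph of the adjacency graph of $S$. Keep every horizontal edge. Between two consecutive rows, take each maximal sequence of vertical edges in consecutive columns, and keep only its first and last edge. Both ends of a deleted edge lie on a cycle of $H$, the boundary of a rectangle with two rows. A cut of $H$ with at most one edge splits no cycle, so no deleted edge crosses it. It would be a cut of $S$ with at most one edge. Hence $H$ is bridgeless.

A \emph{stem} is a point of $S$ with an edge of $H$ to its south. No three consecutive points of a row are stems.

\paragraph{Pixel Tiles.} Let $g$ be a constant, fixed in Section~\ref{sec:walk}. The \emph{record} of a point of $\mathbb Z^2$ gives its coordinates modulo $g$, whether it lies in $S$, its color, whether it is a stem, and whether its north neighbor is a stem. For a horizontal edge of $\mathbb Z^2$, take the nearest non-stem at or west of its west end, and the nearest non-stem at or east of its east end. The \emph{label} of the edge lists the at most four records from the one to the other, and marks the place of the edge in the list.

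The pixel for $u$ has the color of $u$. Its west and east glues are the labels of the two horizontal edges at $u$. Its south glue is $\sigma$ if $u$ is a stem, and is absent otherwise. Its north glue is $\sigma$ if the north neighbor of $u$ is a stem, and is $\sigma'$ otherwise. There are $O(1)$ such tiles. Each is determined by its two horizontal glues, and the pixel for a stem is determined by either one of them.

\paragraph{Resting Position.} A \emph{run} is a maximal horizontal interval in $S$. After a row is finished, $L$ is empty. For each run of that row, $R$ has the rod $\rE$ on its east end. If the run has at least two points, $R$ also has the rod $\rN$ on its west end.

To print row $y$, write $p_x=(x,y)$ and $q_x=(x,y-1)$. To \emph{test} $p_x$ is to push the probe $\rN(p_x)$ on $L$ and pop it again. A rod is a probe unless we call it a guide.

\paragraph{First Sweep.} This sweep prints the stems. For each run $q_a,\dots,q_b$, from west to east:
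\begin{enumerate}
\item If $a<b$, push $\rW(q_a)$ on $L$ and pop $\rN(q_a)$ from $R$. We call $\rW(q_a)$ the \emph{clamp} of the run.
\item For each stem $p_x$ with $a\le x\le b$, from west to east, use the first case that applies.
\begin{enumerate}
\item[(i)] If $p_{x-1}$ is a stem, test $p_x$.
\item[(ii)] If $x=a<b$, push the guide $\rE(p_x)$ on $R$, push $\rN(p_x)$ on $L$, and pop the guide.
\item[(iii)] Otherwise, push the guide $\rW(p_x)$ on $L$ and test $p_x$.
\end{enumerate}
\item Pop $\rE(q_b)$ from $R$.
\end{enumerate}
At the end of this sweep $R$ is empty.

\paragraph{Second Sweep.} This sweep prints the other points. For each column $x$, from east to west:
\begin{enumerate}
\item If $p_x$ is not a stem and there is a clamp on $q_x$, pop the clamp. If $p_x\notin S$, go on to the next column.
\item If $p_{x+1}\notin S$, push $\rE(p_x)$ on $R$. This is a guide if $p_x$ is not a stem.
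\item If neither $p_x$ nor $p_{x-1}$ is a stem, push the guide $\rW(p_x)$ on $L$. If $p_x$ is not a stem, test it.
\item Pop $\rN(p_x)$ from $L$ and $\rN(p_{x+1})$ from $R$, whichever are present.
\item If the run of $p_x$ has at least two points, push $\rN(p_x)$ on $R$.
\item Pop $\rW(p_x)$ or $\rW(q_x)$ from $L$, if either is present.
\end{enumerate}
When column $x$ begins, $L$ consists of the rods left by the first sweep on points in columns at most $x$. The sweep ends in the resting position for row $y$.

\paragraph{Final Transfer.} Every run of the top row has at least two points, since $H$ is bridgeless. Let $u_1$ and $u_2$ be the west and east ends of its easternmost run. Pop $R$ until only $\rN(u_1)$ and $\rE(u_2)$ remain. Push $\rW(u_1)$ on $L$, pop $\rN(u_1)$ from $R$, push $\rN(u_1)$ on $L$, and pop $\rE(u_2)$. Now $R$ is empty. Push $\rE(u_2)$ and $\rN(u_2)$ on $R$, and pop both rods of $L$. The two rods that remain are the \emph{final probes}. This exchange will let us hang them from the root of the scaffold.

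\subsection{Correctness}

The rods $\rW$, $\rN$ and $\rE$ on a point of column $x$ lie in columns $x-1$, $x$ and $x+1$. Thus each push above falls strictly between the tops of the two stacks, and each pop removes a top.

\subsubsection{Correct Pixel Placement}

An empty point is never offered a glue from the north. From the west and east it is offered only the true labels of those edges. From the south it is offered $\sigma$ only if it is a stem, and no pixel has $\sigma'$ on its south side. So a pixel that attaches matches both horizontal labels, or matches one of them at a stem. In both cases the point is in $S$ and the pixel is the intended one.

Now consider when a pixel can arrive. Points above row $y$ are offered at most one glue. A stem in row $y$ needs one horizontal glue. It first gets one from its guide in cases (ii) and (iii), and from its west neighbor in case (i). From then on no rod is pushed through it, and any rod occupying it is popped before it is probed.

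A non-stem $p_x$ needs both horizontal glues. If $p_{x+1}\notin S$, its east glue first appears in step 2 of the second sweep. If $p_{x+1}\in S$, then $p_x$ is already occupied when $p_{x+1}$ is printed, by the guide $\rW(p_{x+1})$ or by the clamp $\rW(q_{x+1})$. That rod stays until the last step of column $x+1$. In both cases $p_x$ is empty and has both glues, or is already printed, when its test begins. No rod is pushed through it in the meantime.

This proves (P1). Each guide supplies a glue that its pixel needs, and every pixel that can attach is probed before a guide for another point is pushed. This proves (P3).

\subsubsection{Stability}

Call a printed point \emph{anchored} if two edge-disjoint paths join it to $M$ in the holding graph. Call it \emph{pendant} if it has a rod on it and exactly one printed neighbor in $H$. We show that, during both sweeps, the following points are anchored or pendant: the printed points of row $y$, and the points of each run of row $y-1$ that still has its $\rE$ rod. These include all printed points that have an unprinted neighbor in $H$.

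In the first sweep, a run with $a<b$ lies on a cycle through $M$ until its $\rE$ rod is popped. A stem above it in case (ii) or (iii) lies on a cycle through its own rod and the clamp. A stem in case (i) lies on a $4$-cycle with the preceding stem. So all these points are anchored. If $a=b$, then $q_a$ is pendant until $p_a$ is printed. Both are then anchored until $\rE(q_a)$ is popped, which leaves $p_a$ pendant.

In the second sweep, the cycles just described survive for every stem west of the current column, because they use only rods on points in that stem's column or further west. Consider column $x$ with $p_x\in S$. From the time $p_x$ is printed until step 6, it has a path to $M$ that avoids $\rN(p_x)$ and all points east of $p_x$. This path uses $\rW(p_x)$, or the clamp on $q_x$, or the rod on a stem at $p_{x-1}$ or $p_{x-2}$. From step 2 on, $p_x$ also has the path east along its run to the $\rE$ rod. Together these anchor $p_x$ and the part of its run to the east during step 4. After step 5, the rods $\rN(p_x)$ and $\rE$ do the same. If the run is a single point, that point is left pendant. A pendant stem that gains an east neighbor becomes anchored by the same two paths.

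Suppose now that a nonempty set $X$ of printed points is left by at most one edge of the holding graph. Then $X$ contains no anchored point. Once all of $S$ is printed there are no pendant points, so some point of the top row is anchored. During the final transfer, $u_1$ is anchored. Hence $X\ne S$, and at least two edges of $H$ leave $X$.

One of these edges must lead to an unprinted point, so it starts at a pendant point $u\in X$. The rod on $u$ is then the only edge of the holding graph that leaves $X$. Therefore $X$ has no other pendant point, and it contains the printed neighbor of $u$. The nonempty set $X\setminus\{u\}$ is left by just one edge of $H$, the edge to $u$. This is a contradiction, which proves (P2).

\subsubsection{Free Columns}

In a resting position, the column of the east end of each run has no rod, and at most two rods are in consecutive columns. At all times $R$ is part of a resting position with at most two more rods on top.

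The rods that the first sweep leaves on $L$ for a run lie in columns $a-1,\dots,b-1$, so column $b$ separates them from those of the next run. Guides from case (iii) are never adjacent. So at most three of these rods are consecutive: the clamp, $\rN(p_a)$, and one guide. At most two more rods are ever on top of them. This proves (P4) and Theorem~\ref{thm:plan}. \qed

\section{Scaffold Walking}\label{sec:walk}

We now replace the ideal machine by tiles. Divide the plane into $g\times g$ \emph{cells}. A \emph{scaffold} is a rooted tree of \emph{blocks}, each in its own cell and adjacent to its parent. It may also have rods as leaves. A rod is now a finite path that ends in a vertical segment and a tip. Each block has a \emph{mark} from a fixed finite set.

On each side that does not face its parent, a block has a \emph{station}. This is a row of three \emph{sockets}: two token sockets $\alpha$ and $\beta$, and then a main socket for a child block or a rod. Each socket is left-handed or right-handed. The socket $\beta$ has the handedness of the main socket, and $\alpha$ has the opposite one. The mark of a block specifies the handedness of its stations and which of them accept rods.

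\paragraph{Walkers.} A \emph{walker} is a deterministic finite automaton with one \emph{token}, which sits in a token socket. It starts on a lone root. From its state, its socket and the mark of the block under it, it halts or chooses a new state and one instruction from a fixed finite list. There are three kinds of instruction.
\begin{itemize}
\item \emph{Hop} along a specified route to a token socket of the opposite handedness.
\item From a socket $\alpha$, \emph{add} a specified block or rod at the main socket of the station, and move to $\beta$.
\item From a socket $\alpha$, \emph{delete} the leaf at the main socket, and move to $\beta$.
\end{itemize}
A run of the walker is \emph{legal} if the sockets, routes and space needed by each instruction are unobstructed. Since every station has token sockets of both kinds, handedness costs at most one extra hop on the way to any socket.

A run that carries out the plan is \emph{shielded} if the following holds. Take any two of its scaffolds from the time when $S$ is being printed. Place them so that their cells are aligned, their current rows coincide, and their horizontal offset is at most the width of $S$. Then some cell holds a block of each.

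\begin{theorem}\label{thm:walk}
Suppose that a walker with $n$ states has a legal, shielded run that carries out the plan for $S$, then deletes one final probe and halts with $O(1)$ blocks left. Then a set of $O(n)$ tile types uniquely assembles $S$ at temperature $20$ with garbage bound $O(1)$. It has finitely many producible assemblies. The constants do not depend on $S$ or $n$.
\end{theorem}

The rest of this section proves the theorem.

\subsection{Template Tile Set}

\paragraph{Pieces.} A \emph{piece} is a path of $O(1)$ tiles. Consecutive tiles are joined by \emph{internal} glues of strength $50$, each of which is used nowhere else. A \emph{fragment} is a subpath of a piece, possibly the whole piece. Single pixels also count as fragments. The glues by which a piece attaches are its \emph{inputs}. The glues it offers to later pieces are its \emph{outputs}.

Every block other than the root, every rod and every token is a \emph{unit} made of a \emph{body} and a \emph{link}. These two pieces bind to each other and to the parent block. A token also gets a \emph{wire}, which carries out its instruction by presenting \emph{order} glues to new bodies. A unit is removed by an \emph{eraser}. The eraser grips the link and the \emph{handle} of the unit, and repels the parent. The handle is the wire for a token, and the body otherwise. Table~\ref{tab} lists all inputs.

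\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Piece & Inputs and their strengths\\
\hline
block body & parent $18$, order $2$\\
token body, after a hop or delete & parent $18$, order $2$\\
token body, after an add & parent $18$, order $1$, link of the added unit $1$\\
guide body & parent $9$, order $11$\\
probe body & parent $9$, order $1$, pixel $10$\\
link of a block or token & own body $19$, parent $2$\\
link of a rod & own body $19$, parent $11$\\
wire & own body $19$, own link $1$\\
eraser & handle $19$, link $19$, parent $-19$, signal $1$\\
\hline
\end{tabular}
\caption{Inputs. The first and last input in each row are on the two end tiles of the piece, except that a guide continues past its order input to its tip. The two bonds from a unit to its parent always total $20$.}\label{tab}
\end{table}

\paragraph{Sockets.} Figure~\ref{fig:socket} shows a left-handed socket. The others are its rotations and reflections. Note that one tile of the parent carries both the glue for the link and the negative glue.

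\begin{figure}[ht]
\begin{verbatim}
    . . . . B B     P parent, B body, l link
    . . . . 5 B
    . . . . . B     1: the eraser meets l (+19) and P (-19)
    . . . . 4 B     2: the link announces its arrival (1)
    . . . 3 . B     3: the token's own wire ends on l (1)
    . 2 l l l B     4: the eraser of a block or rod ends on B (19)
    . . l . . B     5: the ordering wire meets the B to the east;
    . . l l . B        later the token's own wire starts here,
    . . 1 P P P        on the B to the north (19)
    . . . P P P
\end{verbatim}
\caption{A unit in its socket. Only token bodies need the overhang above point 5. A rod continues straight out of the socket.}\label{fig:socket}
\end{figure}

\paragraph{Instructions.} For a hop, the wire follows the route to point 5 of the target socket and orders the next token. The new body attaches, and then its link. This link gives the signal, at its point 2, to the eraser of the old token. The old token falls off with its wire and eraser. Only then is point 5 free for the wire of the new token. Because the two sockets have opposite handedness, both links are on the same side of the old wire, and the eraser runs along that side.

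For an add, the wire orders both the new unit and the next token, as in Figure~\ref{fig:station}. The body of that token has a \emph{feeler} that ends at point 2 of the new unit. So it waits for the link of the new unit.

For a delete, the wire gives the signal to the eraser of the unit in the main socket, and orders the next token. Now the feeler is a loop of the body that passes through a point occupied by the link of that unit. So the token waits until the unit has gone. In both cases the old token is then erased as in a hop.

\begin{figure}[ht]
\begin{verbatim}
 (a)      +----------------- wire ------------------+
          |                  |                      |
      [ body l ]  eraser  [ l body ]--feeler--   [ l body ]
     ===alpha===============beta===================main====

 (b)  +--------------------- eraser ----------------------+
      |       +------------- wire --------------+         |
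      |       |      |                          |         |
      +-- [ l body ] z1  z2   --feeler--   [ body l ] ----+
     ======================== root ==========================
\end{verbatim}
\caption{(a) A station during an add. (b) The start gadget.}\label{fig:station}
\end{figure}

\paragraph{Drawing the Pieces.} A block occupies the middle of its cell and has a neck that reaches the main socket of its parent. Corridors remain between blocks. The arrangements above are planar, so we can first draw the pieces as disks with disjoint interiors, with glues at marked points of their boundaries.

Inside a disk there is a simple path through all marked points that has any two prescribed ones as its ends. Follow one boundary arc from the first end, return through the interior, and follow the other arc to the second end. There are finitely many local arrangements, and a hop only prolongs a bounded number of parallel strands along a corridor. So all these paths fit on the lattice once $g$ is a large enough constant. We route every block through the center of its cell.

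\paragraph{Glue Labels.} Each glue in Table~\ref{tab}, other than a pixel glue, records its role and the direction its input faces. Inputs therefore match only outputs of the same role. The three signals of strength $1$ have different roles: token link to eraser, wire to eraser, and added link to feeler. Glues within a socket also record its orientation and handedness. In addition:
\begin{itemize}
\item The glue between a body and its parent records the mark of the parent and the place of the socket on it.
\item An order glue names the body ordered, apart from its parent glue. For a token this includes the new state.
\item The glues of strength $19$ from a body to its link, from a body to its wire, and from a handle to its eraser name that link, wire or eraser.
\end{itemize}
Thus the inputs of a piece determine it. A token body knows the state and the mark, so it can name the correct wire. A halting token names no wire. Our tile set consists of the pixels and the tiles of the pieces used in the run. There are $O(1)$ types of piece per state, so there are $O(n)$ tile types.

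\paragraph{Start Gadget.} The root has two extra token sockets, shown in Figure~\ref{fig:station}(b). It carries the order glue for the first token itself, on the side of that token away from its link. This glue and the parent glue for the first token are on the two end tiles of the root.

Two single tiles keep the first token from coming back. Tile $z_1$ has inputs $19$ from the root, $3$ from the first wire, and $-2$ from the body of the first token. Tile $z_2$ has inputs $19$ from the root and $19$ from $z_1$. The first wire orders a second token, whose feeler binds $z_2$ with strength $1$, as after an add. The first token is then erased as usual, and the second carries the initial state. The tiles $z_1$ and $z_2$ stay. The glues introduced in this paragraph are used nowhere else.

\subsection{Correctness}

A \emph{stage} is an assembly that occurs in the process just described, from the attachment of the first token on, together with its pixels. In a stage a guide may still lack a final portion, beyond its order input. All other pieces are whole. By (P3), every guide is whole before the next probe attaches.

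A \emph{spent unit} is a unit with its eraser, including the wire in the case of a token. Let $A_S$ be the assembly of all the pixels. We also count $A_S$ with the last deleted probe still attached as a spent unit, and the last few stages with $A_S$ removed as stages.

We show that fragments, stages, spent units and $A_S$ are the only producible assemblies. It suffices to check that their only breaks and combinations are the intended ones.

\subsubsection{Correct Gadget Removal}

The negative bonds in any of these assemblies total at least $-21$. So no weak cut splits a piece, and we may treat pieces as vertices. In particular, fragments are stable. For the moment we ignore $z_1$, $z_2$ and the deletion of the final probe.

A stage with no eraser is stable. Indeed, it has no negative bond, and we can build it up from the root while keeping it stable. A body and link are held by $20$ together, and each alone by more than $20$. A wire is held by $20$, and so is a body that has no link yet. By (P2), every set of pixels is held by at least $20$, even without a probe that has only just attached.

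Now let a stage contain an eraser $e$. Let $G$ be the unit together with $e$, let $P$ be its parent, and let $Y$ be the rest of the stage. The assembly $Y$ is stable by the preceding argument, using (P2) after the pop if the unit is a rod. A weak cut must cross the negative bond, and its positive bonds must total at most $38$. Let $X$ be its side that contains $e$, so that $P\notin X$.

The pieces of $G$ form a cycle of bonds of strength $19$: eraser, link, body, and the wire if there is one. If the cut splits $G$, it takes at least $38$ from this cycle. It also crosses one more positive bond:
\begin{itemize}
\item If $X$ contains the body or the link, it crosses the bond from that piece to $P$.
\item Otherwise, if $X$ contains the wire of $G$, it crosses the bond from the wire to the link.
\item Otherwise $X\cap G=\{e\}$, and it crosses the signal bond or splits $Y$.
\end{itemize}
Hence $G\subseteq X$. The two positive bonds to $P$ then contribute $20$, so the cut cannot split $Y$. Therefore $X=G$.

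This cut is weak. Its weight is at most $20-19+10+1=12$ for a block or rod. For a token it is at most $20-19+12+1+1=15$, counting the orders of the wire, the feeler and the signal. The spent unit is stable because of its cycle.

Next restore $z_1$ and $z_2$. If they are on the side of the root, the bond of strength $-2$ cancels the order bond from the root, and the analysis above applies. Suppose they are not both on that side. If $z_2$ is present, the cut takes $38$ from the triangle they form with the root. Any bond of strength $-19$ that it crosses is outweighed by the other bonds of $G$, so the cut is not weak. If $z_2$ is absent, there is no eraser. The cut takes at least $19-2$ at $z_1$. It also crosses the bond of strength $3$ or separates the wire from the root, so again it is not weak.

Finally, consider the deletion of the final probe. Here $A_S$ is stable, and so is $Y$ without its pixels. The same argument leaves two weak cuts, which remove $G$ or $G\cup A_S$. Either way $A_S$ then hangs by one bond of strength $10$. It may break off at any later time, and the remaining steps of the walker are unaffected.

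\subsubsection{Correct Gadget Attachment}

An internal glue joins consecutive fragments of one piece, or extends an unfinished guide. Two unfinished guides cannot match, since each exposes only the forward side of an internal glue. We may now disregard internal glues.

\paragraph{Two fragments.} Apart from the root and the first token, two pieces cannot share two positive bonds. By Table~\ref{tab}, only the following need checking.
\begin{itemize}
\item Two blocks cannot each be the parent of the other, since a block has no station facing its parent.
\item A wire that binds a token body with strength $19$ has its first tile at point 5, and that tile carries no order.
\item A link bound to its own body faces no socket of that body. The link of a token has no glue for a feeler.
\item An eraser that grips a link has its signal end away from that link. An eraser that grips a wire takes its signal from a link.
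\end{itemize}
One bond has strength at most $19$. The root and the first token need both of their bonds, so they combine only when both are whole.

\paragraph{A fragment and a stage.} Pixels are covered by (P1). Apart from tips, the only exposed inputs of a stage are order inputs and those of $z_1$. So a fragment that is not part of a wire can gain strength only through its own inputs or its tip.

A fragment of a wire gets at most $13$ without its input of strength $19$. With that input, it starts at point 5 of a token whose predecessor has gone. Its orders then face empty sockets, so it needs its other input as well.

A link, a block body and a token body need all of their inputs. The body of the first token cannot attach a second time, because $z_1$ lowers its total to $18$. A rod gets at most $9+10$ without its order. With its order, a probe needs both other inputs. With its order, the tip of a guide faces an empty point by (P3), so the guide needs its parent input.

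Whenever an eraser binds the link of a unit in a stage, the same tile is repelled by the parent of that unit. These two bonds cancel, so the eraser needs both its handle and its signal.

In each case the fragment contains the first and last input of its row of Table~\ref{tab}. So it is a whole piece, or a guide that is whole up to its order input. Its labels determine its type and position. Its inputs are all available, and its place is free, only at the intended moment.

\paragraph{A fragment and a spent unit or $A_S$.} A spent unit exposes no glue of strength $19$. So a fragment that is not part of a body gets at most $13$. A fragment of a rod gets at most $9$ from a spent block, $11$ from a spent token, and $10$ from a spent rod or $A_S$. A fragment of a token body gets at most $18+1$.

A fragment of a block that binds the link of a spent unit is repelled by the eraser at the same tile, so it gains nothing there. It makes at most one bond between a body and a parent. To reach $20$ it would need such a bond and an order bond, both with a spent token. But the parent of a token and a block ordered by that token lie in different cells. The only other possibility is the root with the spent first token. Then both end tiles of the root are present, so the root is whole and is repelled.

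\paragraph{Two assemblies that are not fragments.} We first show that they share at most one bond of a pixel glue.

An exposed side of a pixel can match an exposed side of another pixel only along a horizontal edge with both ends in $S$. Such sides occur only in the current row of a stage that is still printing. A bond between them would align the two current rows. It would also align the cells, because labels record coordinates modulo $g$. By shielding, two blocks would then overlap at the center of a cell. So every bond of a pixel glue involves a tip.

An assembly has at most two unmatched tips. If it has two, they are a pair from (P3), and they cannot both be matched. A tile matching both would be a pixel with no west, east or south bond in its own assembly, whereas every pixel there has two bonds. So two bonds would require a tip of each assembly to bind a pixel of the other. Then both are stages that are still printing, and the current row of each is at or below that of the other. The rows coincide, and shielding again gives an overlap.

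Two stages cannot share an order bond. The ordered body would sit in the intended socket, and its parent would overlap the block that has this socket. With the inputs of $z_1$, two stages therefore bind with strength at most $10+3+3$. The assembly $A_S$ has only pixel glues, so it binds with strength at most $10$.

It remains to consider a spent unit. All blocks involved are whole, so its three glues toward a parent contribute at most $20-19=1$. Together with its signal and feeler inputs this gives at most $3$. Its only other exposed inputs are its order and its tip. There are three cases.
\begin{itemize}
\item Two spent units, neither a token, share no order bond. The total is at most $3+3+10$.
\item Consider a stage and a spent block or rod. If an order of strength $11$ is matched, the tip of the spent guide faces an empty point, and the total is at most $3+11$. Otherwise it is at most $3+2+10$.
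\item A spent token has no pixel glue, and its inputs give at most $3+2$. Against a stage its wire adds at most $12$. Against a spent unit, the inputs of that unit add at most $3+11$.
\end{itemize}
Every total is less than $20$.

The list of producible assemblies is thus complete and finite, and $A_S$ is terminal. Since the run is legal, each stage has its next step available until the walker halts. So every stage before the release, and every assembly that contains $A_S$, leads to $A_S$. All other producible assemblies have size $O(1)$. This proves Theorem~\ref{thm:walk}. \qed

\section{Optimal Shape Construction}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that every colored bridgeless shape $S$ is uniquely assembled, at scale $1$, temperature $20$ and garbage bound $c$, by a set of $O(K(S)/\log K(S))$ tile types. All glue strengths lie between $-19$ and $50$, and there are finitely many producible assemblies.
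\end{theorem}

\begin{corollary}\label{cor:two}
Every shape $S$ is uniquely assembled at scale $2$ by $O(K(S)/\log K(S))$ tile types, with the same temperature and garbage bound.
\end{corollary}

The corollary follows because scaling by $2$ changes the complexity by $O(1)$ and puts every edge on a $4$-cycle.

The number of tile types matches the lower bound of~\cite{LSW}. For systems of the kind in Theorem~\ref{thm:main}, that bound has a short proof. From the $O(t\log t)$ bits that describe $t$ tile types, one can list the finitely many producible assemblies and find the largest terminal one. If $|S|\ge c$, it has shape $S$. Hence $t=\Omega(K(S)/\log K(S))$.

By Theorem~\ref{thm:walk}, it remains to give a suitable walker with $O(K(S)/\log K(S))$ states.

\subsection{The Scaffold}

\paragraph{Zones and Spines.} Let $Z=120g$ and $D=5Zg+2Z$. \emph{Zone} $j$ consists of the columns in $[jZ,(j+1)Z)$. By (P4), each stack has at most $5Z/6$ rods in a zone. Translate $S$ so that the two final probes lie in one zone.

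The rods of $L$ in zone $j$ hang from a \emph{spine}. This is a vertical path of blocks, of height $5Zg$, in the middle of the strip of columns $[jZ-Z/6,jZ)$. On its east side, in every fifth block from the bottom, it has rod sockets numbered $0,\dots,5Z/6-1$. Their links and token sockets are on the upper side. The bottom of the spine will be more than $Z+2$, and at most $4D$, above the current row. Everything for $R$ is the mirror image, with the spine just east of the zone.

\paragraph{Rod Routing.} Suppose that a rod in column $t$ is pushed on $L$ while row $y$ is current, and that $L$ already has $k$ rods in its zone $j$. Then $t\ge jZ+k$. From its tip the rod goes north to row $y+2+k$, west to column $jZ+k$, north to the height of socket $k$, and west into that socket. There are finitely many such paths up to translation.

These paths are disjoint. A later rod in the same zone starts further east, makes its first turn higher, climbs further east, and enters a higher socket. Below the spines every rod stays in its own zone. At the height of the spines, the rods of a zone use only its western five sixths and the strip of their own spine. Finally, rods of $L$ move only west of their columns and rods of $R$ only east, so the two stacks never meet.

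The newest rod on a spine is also the highest. So its station, and the station of the next free socket, can be reached from above within the strip.

\paragraph{The Frame.} The rest of the scaffold is the \emph{frame}, a path of blocks through the root, shown in Figure~\ref{fig:frame}. In each direction from the root it runs along a horizontal \emph{ceiling}, down a \emph{wall}, and inward along a horizontal \emph{arm}. The ceiling is between $3D$ and $3D+Z$ above the top row of $S$. The walls are at least two zones away from $S$. The spines for $L$ hang from the west arm, and those for $R$ from the east arm. The root has its own spine, which lies east of the zone of the final probes and will carry them. It ends well above the arms.

\begin{figure}[ht]
\begin{verbatim}
   ##########################O##################   ceiling (O = root)
   #                         #                 #
   #                                           #   walls
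   ###################           ###############   arms
           #--+      #-+       +-#     +--#
           #-+|      # |       | #     |+-#        spines and rods
             ||        |       |       ||
             ooooo   ooo       oo   ooooo          printed pixels
\end{verbatim}
\caption{The scaffold during printing, not to scale.}\label{fig:frame}
\end{figure}

The frame is made of straight \emph{beams} of length $Z$. The first beam west of the root is shortened so that the western beams end over the middles of the strips. Each beam of an arm ends with its spine. In the middle of each beam, on the inner side of the frame, is a leaf block. Its mark stores a tape symbol and the forms of this beam and its neighbors.

The walker reads a leaf by hopping onto it, and rewrites it by a delete and an add. It travels from beam to beam along the inner side: under the ceiling, inside the walls, and over the arms. At either end of the frame it can add a beam, or remove a beam that carries no rods, by a fixed sequence of instructions. It can also go round the end of an arm to push or pop a rod on the last spine. All these routes have bounded length.

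So the walker can simulate a Turing machine whose tape is the frame, and which may also perform these operations at the two ends. It needs $O(1)$ states per state of the machine.

\subsection{The Program}

\paragraph{Unpacking.} The machine first writes a shortest program for $S$ on the ceiling, which it extends as needed. This takes $O(K/\log K)$ states, where $K=K(S)$~\cite{Cha}. To recall why, cut the program into $O(K/\log K)$ words of length at most $\lceil\frac12\log_2K\rceil$. A binary decision tree with $O(K/\log K)$ states reads a counter and selects the next word. One state for each possible remaining suffix, $O(\sqrt K)$ in all, writes that word.

Everything else takes $O(1)$ states. The machine runs the program and computes the plan. It lengthens the ceiling until the walls will be far enough from $S$ and there is room for all later bookkeeping. This is possible because it needs only the plan and a few counters whose size is logarithmic in the size of the frame. Then it builds the walls.

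\paragraph{Printing.} The stack $L$ is empty before each first sweep, and $R$ is empty before each second sweep. At these times the machine removes the corresponding arm. It then shortens that wall so that the arm will be rebuilt between $D$ and $D+Z$ above the current row.

Consider a push or pop in zone $j$. All rods of $L$ are in zones at most $j$, and all rods of $R$ are in zones at least $j$. The machine first retracts any arm that extends past its spine for zone $j$. The removed beams carry no rods. It then extends the arm concerned as far as its spine for zone $j$, and performs the operation. A new beam passes above the rods of its own stack, and its spine hangs in a strip that they leave free. It stops short of the other arm and of the rods of the other stack. So all these operations are legal.

\paragraph{Scaffold Removal.} When $R$ becomes empty in the final transfer, the machine removes the eastern half of the frame. It pushes the final probes on the spine of the root, and pops the two rods of $L$. Using only its finite control, it then removes the western half of the frame, beam by beam, until it reaches the root. It deletes $\rN(u_2)$ and halts. Only $O(1)$ blocks remain.

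\paragraph{Shielding.} During printing, both walls reach down to at most $D+2Z$ above the current row. The ceiling is at least $3D$ above that row, and its length is fixed. Place two such scaffolds as in the definition of shielding. Their ceilings have equal length, and their horizontal offset is less than this length. So a wall of the scaffold with the higher ceiling lies within the horizontal range of the other ceiling. If the ceilings are level, take either scaffold. That wall passes through the height of the other ceiling, so the two scaffolds share a cell.

Theorem~\ref{thm:walk} now gives Theorem~\ref{thm:main}. \qed

\section{Scale Factor One Is Impossible}\label{sec:lower}

The last theorem shows that Corollary~\ref{cor:two} has the best possible scale factor. It also shows that Theorem~\ref{thm:main} fails if bridges are allowed.

\begin{theorem}\label{thm:lower}
There is a computable sequence of shapes $S_1,S_2,\dots$ with the following property. At any temperature, a tile set that uniquely assembles $S_k$ with garbage bound at most $|S_k|$ has at least $2^{k/19}$ tile types. Consequently, no computable function of $K(S)$ bounds the number of tile types needed to assemble $S$ at scale $1$ with constant-size garbage.
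\end{theorem}

\paragraph{Chambers.} Let $m=3k+2$. The \emph{rim} is the boundary of $\{0,\dots,m\}^2$ without the corner $(m,m)$. It is a path of $12k+7$ points. The \emph{interior} is $\{1,\dots,m-1\}^2$. Every neighbor of an interior point lies in the interior or on the rim.

A \emph{chamber} consists of the rim, the teeth $\{3i-1\}\times\{1,\dots,3k\}$ for $1\le i\le k$, and any subset of the points $(3i,3j)$ with $1\le i,j\le k$. There are $2^{k^2}$ chambers, and the adjacency graph of each is a tree. To form $S_k$, place all of them side by side in lexicographic order, with one column between neighbors. Join neighbors by one point in the bottom row. The adjacency graph of $S_k$ is a tree.

\paragraph{The Exchange.} Suppose that $t$ tile types uniquely assemble $S_k$, and let $A$ be a terminal assembly of this shape. Each edge of a tree is a cut, so all adjacent tiles in $A$ are bound with strength at least $\tau$.

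If $t^{12k+7}<2^{k^2}$, then two chambers have the same tile type at every point of their rims. Call them $C_1$ and $C_2$, with $|C_1|\le|C_2|$. Let $A'$ be $A$ with the interior of $C_1$ replaced by a copy of the interior of $C_2$. Then $A'$ is a tree with all bonds of strength at least $\tau$. So it is stable, and it can be produced one tile at a time. It has at least $|S_k|$ tiles, and its shape is not a translate of $S_k$.

\paragraph{No Repair.} Suppose that a producible assembly $B$ combines with $A'$. Since $B$ is connected and avoids the rim, it lies entirely inside or entirely outside the interior of the altered chamber. In the first case it touches only tiles of that chamber, so it also combines with $A$ inside $C_2$. In the second case it touches no interior point of that chamber, so it combines with $A$ in the same position. Both cases contradict the fact that $A$ is terminal.

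Hence $A'$ is terminal, which contradicts unique assembly. We conclude that
\[
t\ \ge\ 2^{k^2/(12k+7)}\ \ge\ 2^{k/19}.
\]

For the last statement, let $f$ be computable. We may assume that it is positive and increasing. Take $k=19f(n)$. Then $K(S_k)=O(\log n)$, which is at most $n$ for large $n$. But $S_k$ needs at least $2^{f(n)}>f(n)\ge f(K(S_k))$ tile types. \qed

\end{document}
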